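\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\cone}{\operatorname{cone}}
\newcommand{\dom}{\operatorname{Dom}}

\title[Low elements and triangles of walls]{Low elements, descent roots, and triangles of walls in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coxeter groups, small roots, low elements, weak order, Garside shadows, triangle groups}
\subjclass[2020]{Primary 20F55; secondary 17B22, 51F15}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dyer and Hohlweg that the low elements of a finitely generated Coxeter group form a Garside shadow. The bipodality of small roots is obtained from the angle sum of one triangle, with no list of rank three cases. The theorem is then deduced in the weak order alone, without the Bruhat order. A short supplement extends the argument to $n$-low elements.
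\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite. A \emph{Garside shadow} is a subset of $W$ that contains $S$, the suffixes of its elements, and the join, in the right weak order, of each of its bounded subsets. An element of $W$ is \emph{low} if its inversion set is spanned, as a cone, by small roots in the sense of Brink and Howlett~\cite{BH93}; see \S\ref{se:Prelim} for the definitions. The purpose of this article is to simplify the proof of the following result.

\begin{thm}[Dyer--Hohlweg {\cite[Theorem~1.1]{DH16}}]\label{thm:Main}
The low elements of $W$ form a Garside shadow in $(W,S)$.
\end{thm}

Since there are finitely many small roots~\cite{BH93}, this shadow is finite. That is how finitely generated Artin--Tits monoids were shown to have finite Garside families~\cite{DDH15}.

\smallskip

The proof in \cite{DH16} has two parts. The first shows that the set of small roots is \emph{bipodal} (Definition~\ref{def:Bip}). It reduces to rank three, treats affine groups separately, and inspects the remaining small roots with the help of Brink's work~\cite{Br98}. Osajda and Przytycki later gave an elementary proof for finite dihedral subgroups \cite[Lemma~3.2]{OP25}, which also runs through rank three cases, distinguished by the Coxeter matrix and by the wall considered. The second part deduces the theorem from bipodality. It rests on two results of Dyer~\cite{Dy19}: the description of the extreme rays of an inversion set by coverings in the Bruhat order, and a formula for the inversion set of a join.

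We simplify both parts. In \S\ref{se:Bip}, the case analysis is replaced by one inequality. It forces a certain triangle of walls to be isosceles, and the wall we are looking for is then a side of a rhombus. In \S\ref{se:Low}, two short arguments in the weak order give the following criterion. Theorem~\ref{thm:Main} follows from it in a few lines, and neither result of \cite{Dy19} is needed.

\begin{thm}\label{thm:Descent}
An element of $W$ is low if and only if all its right descent roots are small.
\end{thm}

Besides elementary facts on roots, we use only the basic theory of reflection subgroups and the tilings of the plane by triangle groups. In \S\ref{se:NLow}, which is not needed for Theorem~\ref{thm:Main}, we extend the proof to $n$-low elements and so recover a theorem of Dyer~\cite{Dy22}.

\smallskip

The novelty lies in the proofs, and several ingredients come from earlier work. Theorem~\ref{thm:Descent} is a form of the identification of low elements with the minimal elements of Shi regions. This is due to Dyer, Fishel, Hohlweg and Mark \cite[Theorem~1.1]{DFHM}, who obtain it from a poset structure on the roots labelling Bruhat coverings. Przytycki and Yau~\cite{PY} showed directly that those minimal elements form a Garside shadow, but not that they are low. Our Lemma~\ref{lem:Down} and our treatment of suffixes are adapted from \cite[\S2]{PY}; Lemma~\ref{lem:Up} supplies the link with cones. The passage to a reflection subgroup of rank three appears in \cite{DH16,OP25}, and we use it in the form given in \cite{OP25}, where half-turns also serve to produce disjoint walls. Lemma~\ref{lem:Reflect} is a case of a monotonicity property in \cite[\S5]{DH16}, which we reprove from the definition. Finally, comparing areas is a classical way to study polygons tiled by a Coxeter polygon; see for instance~\cite{Fe98}.

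\section{Weak order, small roots and low elements}\label{se:Prelim}

We refer to \cite{BB05} for general facts on Coxeter groups.

\subsection{Roots and inversion sets}\label{sse:Roots}
Let $\Phi$ be any root system for $(W,S)$, in a real vector space with symmetric bilinear form $B$, as in \cite[\S2.3]{DH16}. Thus the simple roots $\alpha_s$, $s\in S$, are positively independent and satisfy $B(\alpha_s,\alpha_s)=1$. For $s\neq t$, the number $B(\alpha_s,\alpha_t)$ is $-\cos(\pi/m_{st})$ if the order $m_{st}$ of $st$ is finite, and is at most $-1$ otherwise. We write $\beta>0$ or $\beta<0$ for the sign of a root, and $s_\beta$ for its reflection.

If $\beta>0$, then $B(\alpha_s,\beta)>0$ for some $s\in S$. For any such $s$, either $\beta=\alpha_s$, or $s(\beta)$ is a positive root of smaller \emph{depth}. Here the depth of $\beta$ is the least length of an element sending $\beta$ to a negative root.

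The \emph{inversion set} of $w\in W$ is the finite set $N(w)=\{\beta>0\mid w^{-1}(\beta)<0\}$. By linearity, a root that is a nonnegative combination of roots of $N(w)$ lies in $N(w)$, and the same holds for $\Phi^+\setminus N(w)$.

If $w=ux$ with $\ell(w)=\ell(u)+\ell(x)$, we call $x$ a \emph{suffix} of $w$ and write $u\leq_R w$. In that case $N(w)=N(u)\sqcup u(N(x))$. Conversely, $N(u)\subseteq N(w)$ implies $u\leq_R w$. For $s\in S$, we have $\ell(ws)<\ell(w)$ if and only if $w(\alpha_s)<0$. We then call $\gamma=-w(\alpha_s)$ a \emph{(right) descent root} of $w$, and $N(w)=N(ws)\sqcup\{\gamma\}$.

\subsection{Small roots and low elements}\label{sse:Small}
A root $\beta$ \emph{dominates} a root $\delta$ if $w(\beta)<0$ implies $w(\delta)<0$, for all $w\in W$. This relation is transitive and $W$-invariant. For $\beta>0$, let $\dom(\beta)$ be the set of positive roots other than $\beta$ that $\beta$ dominates. The root $\beta$ is \emph{small} if $\dom(\beta)=\emptyset$. Simple roots are small, and so is every positive root of a finite Coxeter group~\cite{BH93}.

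An element $w$ is \emph{low} if $N(w)=\cone(A)\cap\Phi$ for some set $A$ of small roots, where $\cone(A)$ is the set of nonnegative combinations of $A$. Call $\beta\in N(w)$ \emph{extreme in $N(w)$} if $\beta\notin\cone(N(w)\setminus\{\beta\})$. The cone over $N(w)$ is pointed and finitely generated, so it is generated by the extreme roots. Therefore:
\begin{enumerate}
\item[(L1)] $w$ is low if and only if every extreme root of $N(w)$ is small.
\item[(L2)] Every descent root $\gamma=-w(\alpha_s)$ of $w$ is extreme in $N(w)$, since the only roots in $\cone(N(ws))$ are those of $N(ws)=N(w)\setminus\{\gamma\}$.
\end{enumerate}

\subsection{Reflection subgroups}\label{sse:Sub}
We use the following standard facts; see \cite{De89,Dy90,Dy91}.
\begin{enumerate}
\item[(R1)] A subgroup $W'$ generated by $k$ reflections is a Coxeter group of rank at most $k$, with root system $\Phi_{W'}=\{\beta\mid s_\beta\in W'\}$ and positive roots $\Phi_{W'}^+=\Phi_{W'}\cap\Phi^+$. Its inversion sets are exactly the sets $N(w)\cap\Phi_{W'}$, $w\in W$. Hence dominance between roots of $\Phi_{W'}^+$ is the same in $W'$ as in $W$.
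\item[(R2)] Two distinct positive roots span a plane $P$, and $\Phi\cap P$ is the root system of a \emph{maximal dihedral reflection subgroup} $D$. Its set of simple roots $\Delta_D$ is the unique pair $\{\alpha,\beta\}\subseteq\Phi_D^+$ with $\Phi_D^+\subseteq\cone(\alpha,\beta)$, and $B(\alpha,\beta)\leq 0$. If $P$ is spanned by $\alpha_s$ and $\alpha_t$, then $\Delta_D=\{\alpha_s,\alpha_t\}$.
\end{enumerate}
We call the roots of $\Phi_D^+\setminus\Delta_D$ the \emph{inner} roots of $D$.

\subsection{Triangle groups}\label{sse:Triangle}
An infinite Coxeter group of rank at most three that has an element of finite order greater than $2$ is a \emph{triangle group}. That is, it is generated by the reflections in the sides of a Euclidean or hyperbolic triangle $C$ with angles $\pi/m_{st}$, where an angle $0$ stands for an ideal vertex; see \cite[Chapter~7]{Ra06}. The translates of $C$, called \emph{chambers}, tile the plane. The \emph{wall} $H_\beta$ of a positive root $\beta$ is the line fixed by $s_\beta$, and $\beta\in N(u)$ if and only if $H_\beta$ separates the interiors of $C$ and $uC$. Consequently:
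\begin{enumerate}
\item[(T1)] $\delta\in\dom(\beta)$ if and only if $H_\delta$ is disjoint from $H_\beta$ and separates it from the interior of $C$.
\end{enumerate}
The \emph{defect} of a triangle is $\pi$ minus the sum of its angles. It is zero in the Euclidean plane and equals the area in the hyperbolic plane. Consequently:
\begin{enumerate}
\item[(T2)] If $C$ has defect $\varepsilon$, then $\varepsilon\geq0$, and a triangle made of $k$ chambers has defect $k\varepsilon$.
\end{enumerate}

\section{Bipodality of small roots}\label{se:Bip}

\begin{defi}[\cite{DH16}]\label{def:Bip}
A set $A\subseteq\Phi^+$ is \emph{bipodal} if $\Delta_D\subseteq A$ for every maximal dihedral reflection subgroup $D$ that has an inner root in $A$.
\end{defi}

\begin{thm}[{\cite[Theorem~4.18]{DH16}}]\label{thm:Bip}
The set of small roots is bipodal.
\end{thm}

We derive this theorem from two lemmas.

\subsection{Reflecting a root that is not small}

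\begin{lem}\label{lem:Reflect}
Let $\mu,\rho$ be positive roots with $B(\rho,\mu)<0$. If $\mu$ is not small, then neither is $s_\rho(\mu)$.
\end{lem}

\begin{proof}
We have $s_\rho(\mu)=\mu+c\rho$ with $c>0$. Let $\delta\in\dom(\mu)$, so that $s_\rho(\mu)$ dominates $s_\rho(\delta)$. If $s_\rho(\delta)>0$, then $s_\rho(\delta)\in\dom(s_\rho(\mu))$.

If $s_\rho(\delta)<0$, we show that $\delta\in\dom(s_\rho(\mu))$. In this case $\delta\neq s_\rho(\mu)$, and $\delta=s_\rho(\delta)+c'\rho$ with $c'>0$. Suppose that $w$ makes $s_\rho(\mu)$ negative. Then it makes $s_\rho(\delta)$ negative, as well as one of $\mu$ and $\rho$. If $w(\mu)<0$, then $w(\delta)<0$ by dominance. If $w(\rho)<0$, then $w(\delta)=ws_\rho(\delta)+c'w(\rho)<0$.
\end{proof}

\subsection{A triangle of walls}

\begin{lem}\label{lem:Triangle}
Let $D$ be a maximal dihedral reflection subgroup with $\Delta_D=\{\alpha,\beta\}$, and suppose that the order $m$ of $s_\alpha s_\beta$ satisfies $4\leq m<\infty$. If $\beta$ is not small, then neither is $\gamma=s_\beta(\alpha)$.
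\end{lem}

\begin{proof}
Let $\delta\in\dom(\beta)$. By (R1), we may work in $W'=\langle s_\alpha,s_\beta,s_\delta\rangle$. This group is infinite, because its root $\beta$ is not small, so it is a triangle group. By (T1), we need a wall that misses $H_\gamma$ and separates it from the interior of $C$. See Figure~\ref{fig:Triangle}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.1]
\fill[gray!20] (0,0)--(1.732,1)--(-1.732,1)--cycle;
\draw (-3.6,0)--(4.8,0) node[right]{$H_\beta$};
\draw (-3.6,1)--(4.8,1) node[right]{$H_\delta$};
\draw (0,0)--(4.5,2.598) node[right]{$H_\alpha$};
\draw (0,0)--(-3.3,1.905) node[left]{$H_\gamma$};
\draw[dotted] (0,0)--(60:1.155) (0,0)--(90:1) (0,0)--(120:1.155);
\draw[dashed] (3.9,-0.252)--(-1,2.577) node[above]{$H'=s_\delta H_\alpha$};
\fill (0,0) circle (1.3pt) node[below]{$o$};
\fill (1.732,1) circle (1.3pt) node[above]{$p$};
\fill (-1.732,1) circle (1.3pt) node[above]{$q$};
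\node at (1.0,0.8) {\small$\theta$};
\node at (-1.0,0.8) {\small$\psi$};
\node at (1.0,1.2) {\small$\theta$};
\node at (4,1.55) {$C$};
\end{tikzpicture}
\caption{The triangle $T=opq$, drawn for $m=6$.}\label{fig:Triangle}
\end{figure}

\smallskip\noindent\emph{The triangle.}
As $m$ is finite, $H_\alpha$ and $H_\beta$ meet at a point $o$. The stabilizer of $o$ is a dihedral reflection subgroup containing $D$, so it equals $D$. Hence exactly $m$ walls pass through $o$, and $\pi/m$ is one of the angles of $C$. These walls cut the side of $H_\beta$ containing $C$ into $m$ sectors of angle $\pi/m$. Since $\Phi_D^+\subseteq\cone(\alpha,\beta)$, the sector containing $C$ is bounded by $H_\beta$ and $H_\alpha$; we count it as the first. The last is bounded by $H_\gamma=s_\beta H_\alpha$ and $H_\beta$.

By (T1), the wall $H_\delta$ lies strictly on this side of $H_\beta$ and separates $o$ from the interior of $C$. In particular, it meets the interior of the first sector. If it misses $H_\gamma$, we are done. Otherwise it meets $H_\gamma$ at a point $q$, and on its way from the first sector to $q$ it crosses $H_\alpha$ at a point $p$. The triangle $T=opq$ has angle $\pi-2\pi/m$ at $o$. Its sides lie on walls, so it is a union of chambers, say $k$ of them, and $k\geq m-2\geq2$.

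\smallskip\noindent\emph{It is isosceles.}
Let $\theta$ and $\psi$ be the angles of $T$ at $p$ and $q$. Let $\eta$ be the smallest angle of $C$, so that $\theta,\psi\geq\eta$. The defect $\varepsilon$ of $C$ satisfies
\[
\varepsilon\geq \pi/m-\eta .
\]
This is clear if $\eta=\pi/m$. Otherwise $\eta$ and $\pi/m$ are two of the angles of $C$, and the third is at most $\pi/2$; thus $\varepsilon\geq\pi/2-\pi/m-\eta\geq\pi/m-\eta$, because $m\geq4$. Now (T2), applied to $T$, gives
\begin{equation}\label{eq:Area}
\frac{2\pi}{m}=\theta+\psi+k\varepsilon\ \geq\ 2\eta+2\varepsilon\ \geq\ \frac{2\pi}{m}.
\end{equation}
Equality holds throughout, so $\theta=\psi=\eta\leq\pi/4$.

\smallskip\noindent\emph{The required wall.}
Let $H'=s_\delta H_\alpha$. The walls $H'$ and $H_\gamma$ carry opposite sides of the rhombus $T\cup s_\delta T$. They make equal alternate angles with $H_\delta$, so they are disjoint.

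Both $H_\alpha$ and $H_\delta$ separate the interiors of $C$ and $T$. Hence $C$ and $T$ lie in opposite sectors at $p$, bounded by these two walls and of angle $\theta$. As $\theta<\pi/2$, the line $H'$ meets these sectors only at $p$, and it passes between them. It therefore separates the interior of $C$ from $o$, and hence from $H_\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Bip}}\label{sse:ProofBip}
Let $D$ be a maximal dihedral reflection subgroup with $\Delta_D=\{\alpha,\beta\}$, and suppose that $\beta$ is not small. We must show that no inner root is small. Let $m$ be the order of $s_\alpha s_\beta$. We may assume $m\geq3$, as otherwise there is no inner root.

By induction on the depth in $D$, each inner root is reached from $\alpha$ or $\beta$ by steps $\mu\mapsto s_\rho(\mu)$ with $\rho\in\Delta_D$ and $B(\rho,\mu)<0$. The only such step from $\alpha$ leads to $\gamma=s_\beta(\alpha)$. By Lemma~\ref{lem:Reflect}, it is thus enough to show that $\gamma$ is not small.

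If $m=3$, then $\gamma=s_\alpha(\beta)$ and Lemma~\ref{lem:Reflect} applies. If $4\leq m<\infty$, use Lemma~\ref{lem:Triangle}. If $m=\infty$, no inversion set contains both $\alpha$ and $\beta$, since it would contain the infinite set $\Phi_D^+$. So $\alpha$ dominates $-\beta$, and applying $s_\beta$ gives $\beta\in\dom(\gamma)$.\qed

\section{Low elements form a Garside shadow}\label{se:Low}

\subsection{From extreme roots to descent roots}

\begin{prop}\label{prop:Descent}
Let $A\subseteq\Phi^+$ be bipodal and let $w\in W$. If $A$ contains the descent roots of $w$, then it contains the extreme roots of $N(w)$.
\end{prop}

The proposition is the combination of the next two lemmas, in which $A$ is bipodal. The first goes up in the weak order and the second comes back down.

\begin{lem}\label{lem:Up}
If an extreme root $\beta$ of $N(w)$ is not in $A$, then some $z\geq_R w$ has a descent root in $N(w)\setminus A$.
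\end{lem}

\begin{proof}
Let $Z$ be the set of $z\geq_R w$ such that $\beta$ is extreme in $N(z)$ and $B(\beta,\rho)<0$ for all $\rho\in N(z)\setminus N(w)$. It contains $w$. Choose $z\in Z$ for which the positive root $-z^{-1}(\beta)$ has least depth. Then choose $s\in S$ with $B(\alpha_s,-z^{-1}(\beta))>0$. The root $\rho=z(\alpha_s)$ satisfies $B(\beta,\rho)<0$.

Suppose that $\rho>0$, so that $N(zs)=N(z)\sqcup\{\rho\}$. Then $-z^{-1}(\beta)\neq\alpha_s$, so $-sz^{-1}(\beta)$ is a positive root of smaller depth. The root $\beta'=s_\rho(\beta)=\beta+c\rho$, where $c>0$, is positive, and $z^{-1}(\beta')=sz^{-1}(\beta)<0$. Thus $\beta'\in N(z)\setminus\{\beta\}$. If we had $\beta=a\rho+\xi$ with $a\geq0$ and $\xi\in\cone(N(z)\setminus\{\beta\})$, then $(a+c)\beta=a\beta'+c\xi$, and $\beta$ would not be extreme in $N(z)$. So $\beta$ is extreme in $N(zs)$. Hence $zs\in Z$, contrary to the choice of $z$.

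Therefore $\gamma=-\rho$ is a descent root of $z$. As $B(\beta,\gamma)>0$ and $z\in Z$, we have $\gamma\in N(w)$. It remains to show that $\gamma\notin A$, and we may assume $\gamma\neq\beta$. Let $D$ be the maximal dihedral reflection subgroup with $\beta,\gamma\in\Phi_D$. If $\beta$ were inner, it would be a positive combination of $\gamma$ and some $\mu\in\Delta_D$. Since $N(zs)$ contains $\beta$ but not $\gamma$, it would contain $\mu$, and $\beta$ would not be extreme in $N(z)$. So $\beta\in\Delta_D$. Then $\gamma$ is inner, because $B(\beta,\gamma)>0$, and bipodality gives $\gamma\notin A$.
\end{proof}

\begin{lem}\label{lem:Down}
If some $z\geq_R w$ has a descent root in $N(w)\setminus A$, then so does $w$.
\end{lem}

\begin{proof}
Take such a $z$ of least length, with descent root $\gamma=-z(\alpha_s)\in N(w)\setminus A$, and suppose that $z\neq w$. Choose $t\in S$ with $w\leq_R zt<_R z$. The descent root $\rho=-z(\alpha_t)$ is not in $N(w)$, so $t\neq s$. Let $D=z\langle s,t\rangle z^{-1}$. By (R2), it is a maximal dihedral reflection subgroup, and $\Delta_D=\{\gamma,\rho\}$.

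Let $y$ be a shortest element of the coset $z\langle s,t\rangle$ with $y\geq_R w$. Then $\ell(y)\leq\ell(zt)<\ell(z)$. As $\gamma\in N(y)$, the root $y^{-1}(\gamma)$ is a negative root of $\langle s,t\rangle$, so $y(\alpha_r)<0$ for some $r\in\{s,t\}$. The descent root $\gamma'=-y(\alpha_r)\in\Phi_D^+$ lies in $N(w)$, since otherwise $yr\geq_R w$. In particular $\gamma'\neq\rho$. So $\gamma'$ equals $\gamma$ or is inner, and bipodality gives $\gamma'\notin A$. This contradicts the choice of $z$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:Descent} and~\ref{thm:Main}}\label{sse:ProofMain}

\begin{proof}[Proof of Theorem~\ref{thm:Descent}]
If $w$ is low, its descent roots are small by (L1) and (L2). The converse follows from Theorem~\ref{thm:Bip}, Proposition~\ref{prop:Descent} and (L1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Each $s\in S$ is low, since $N(s)=\{\alpha_s\}$. For suffixes and joins we check the criterion of Theorem~\ref{thm:Descent}.

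Let $w=ux$ be low, with $\ell(w)=\ell(u)+\ell(x)$, and let $\gamma$ be a descent root of $x$. Then $u(\gamma)$ is a descent root of $w$, so it is small. We have $\dom(\gamma)\subseteq N(x)$, and $u$ sends $N(x)$ to positive roots. Hence $u(\dom(\gamma))\subseteq\dom(u(\gamma))$, and $\gamma$ is small. So $x$ is low.

Let $z$ be the join of a bounded set $X$ of low elements, and let $\gamma=-z(\alpha_s)$ be a descent root of $z$. Since $zs$ is not an upper bound of $X$, we have $\gamma\in N(x)$ for some $x\in X$. By (L2), $\gamma$ is extreme in $N(z)$, hence in its subset $N(x)$. By (L1), $\gamma$ is small. So $z$ is low.
\end{proof}

\section{Extension to $n$-low elements}\label{se:NLow}

Let $n\in\mathbb N$. A positive root $\beta$ is \emph{$n$-small} if $|\dom(\beta)|\leq n$. Replacing small roots by $n$-small roots in \S\ref{sse:Small} defines the \emph{$n$-low} elements. The statements below answer questions raised in \cite{DH16} and are known from \cite{Dy22,DFHM}. We obtain them by counting the roots found in \S\ref{se:Bip}.

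\begin{thm}\label{thm:NLow}
The set of $n$-small roots is bipodal. An element is $n$-low if and only if its descent roots are $n$-small, and the $n$-low elements form a Garside shadow.
\end{thm}

\begin{proof}
Once bipodality is known, the proofs in \S\ref{sse:ProofMain} apply with ``$n$-small'' in place of ``small''.

The proof of Lemma~\ref{lem:Reflect} defines a map $\dom(\mu)\to\dom(s_\rho(\mu))$ that is the identity on $N(s_\rho)$ and is $s_\rho$ elsewhere. It is injective, because $s_\rho$ permutes $\Phi^+\setminus N(s_\rho)$. By the argument of \S\ref{sse:ProofBip}, it thus suffices to show that $|\dom(\beta)|\leq|\dom(\gamma)|$ in the setting of Lemma~\ref{lem:Triangle}. We construct an injection $\delta\mapsto\delta'$ from $\dom(\beta)\setminus\dom(\gamma)$ to $\dom(\gamma)\setminus\dom(\beta)$.

For such a root $\delta$, the isosceles triangle $T$ exists in the plane of $\langle s_\alpha,s_\beta,s_\delta\rangle$, and equality in \eqref{eq:Area} gives $\varepsilon=0$ or $k=2$.

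If $\varepsilon=0$, the plane is Euclidean and $m\in\{4,6\}$. The wall $H'$ is parallel to $H_\gamma$, so it meets $H_\beta$. Let $\delta'$ be its positive root.

If $\varepsilon>0$, then $k=2$ and $m=4$, so $s_\alpha H_\gamma=H_\gamma$. Let $\delta'$ be the positive root of the wall $s_\alpha H'$, which therefore misses $H_\gamma$. At $p$, the walls $H_\delta$, $H_\alpha$ and $s_\alpha H'$ have directions $0$, $\theta$ and $3\theta<\pi$. So $s_\alpha H'$, like $H'$, separates the interior of $C$ from $o$. Moreover, $H'$ meets the axis of symmetry $s_\alpha H_\beta$ of $T$ at $s_\delta(o)$, so $s_\alpha H'$ meets $H_\beta$.

In both cases $\delta'\in\dom(\gamma)\setminus\dom(\beta)$ by (T1) and (R1), and $\alpha,\delta'$ span the same plane $Q$ as $\alpha,\delta$. Since $m$ is even, the axis of symmetry of $T$ is the wall of the root $\nu\in\Phi_D^+$ orthogonal to $\beta$. This wall is perpendicular to $H_\delta$, so $B(\delta,\nu)=0$, whereas $B(\alpha,\nu)\neq0$. Hence $\delta$ is the only positive root in $Q$ orthogonal to $\nu$, and $\delta'$ determines $\delta$.
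\end{proof}

\end{document}
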